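\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfH}{\mathsf H}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\Cbb}{C_{b,\mathrm b}^\infty}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Scu}{{}^{\mathrm{cu}}S^*M}
\DeclareMathOperator{\Op}{Op}
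\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\smallskip\textit{\underline{Step #1:} #2}}

\begin{document}

\title[A short proof of the trapping estimate]{A short proof of the trapping estimate on asymptotically stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hintz's microlocal estimate at the trapped set of a spacetime which settles down to a subextremal Kerr black hole, with the same class of operators, threshold and loss of derivatives. Subtracting from the operator a product of quantized defining functions of the stable and unstable manifolds turns the equation into a damped $2\times2$ system, for which one positive commutator estimate suffices. The two manifolds are obtained from one Gronwall estimate for the transport equation of an invariant graph.
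\end{abstract}

\maketitle

\section{Introduction}

Hintz \cite{Hin21} showed that Sobolev regularity of waves propagates into the trapped set of an asymptotically Kerr spacetime. His proof has a dynamical half and a microlocal half. We give a shorter argument for each (\S\ref{SM} and \S\ref{SE}), and then recover the result for black holes (\S\ref{SK}). The three theorems of this introduction are his; our contribution is their proof.

We begin with the dynamics. Let $\bar V$ be a vector field on a manifold $\cX$ whose flow is $r$-normally hyperbolic, for every $r$, at a compact submanifold $\Gamma$. Let $\bar\Gamma^{u/s}$ be its local unstable and stable manifolds. On $[1,\infty)_t\times\cX$, consider
\begin{equation}\label{EqV}
 V=\pa_t+\bar V+\tilde V,\qquad \tilde V\in t^{-\alpha}\Cb([1,\infty)\times\cX;T\cX),\quad\alpha>0,
\end{equation}
where $\Cb$ means boundedness of all derivatives.

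\begin{thm}\label{ThmIMfd}
For large $t$ and near $\Gamma$, the vector field $V$ is tangent to manifolds $\Gamma^{u/s}$ which are graphs over $\R_t\times\bar\Gamma^{u/s}$ of sections of the normal bundle of class $t^{-\alpha}\Cb$.
\end{thm}

The precise version is Theorem~\ref{ThmM}. An invariant graph solves a quasilinear transport equation. Each of its derivatives solves a linear one, which normal hyperbolicity makes damped. We therefore need only the method of characteristics and Gronwall's inequality, in place of the fixed point arguments for sections, Lipschitz jets and tangent planes in \cite[\S2]{Hin21}.

The microlocal result is easiest to state on a closed manifold $X$. Let $P\in\Psi^m(X)$ be classical, with $P-P^*\in\Psi^{m-2}(X)$, principal symbol $p$ and characteristic set $\Sigma\subset S^*X$. Let $\Gamma\subset\Sigma$ be a compact normally hyperbolic invariant manifold of the Hamilton flow, with $dp\ne0$ on $\Gamma$. Assume that $\Gamma^{u/s}$ are smooth hypersurfaces in $\Sigma$ whose defining functions have nonzero Poisson bracket on $\Gamma$. Assume also that near $\Gamma$ the flow preserves a positive function which is homogeneous of degree $1$.

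\begin{thm}\label{ThmIEst}
Let $v\in\mathcal D'(X)$ and $s\in\R$. If $\WF^{s-m+2}(Pv)$ is disjoint from $\Gamma$, and $\WF^{s+1}(v)$ is disjoint from one of $\Gamma^s\setminus\Gamma$ and $\Gamma^u\setminus\Gamma$, then $\WF^s(v)\cap\Gamma=\emptyset$.
\end{thm}

The main theorem concerns metrics $g=g_0+\tilde g$, where $g_0$ is a subextremal Kerr metric and $\tilde g\in t^{-\alpha}\Cb$. We place the trapped set $\Gamma$ of $g_0$ and its stable manifold $\bar\Gamma^s$ at $t=\infty$. Theorem~\ref{ThmIMfd} gives a stable manifold $\Gamma^s$ for the null-geodesic flow of $g$, whose part at $t=\infty$ is $\bar\Gamma^s$. Write $\WF^{s,r}$ for the wave front set, including points at $t=\infty$, relative to the spacetime Sobolev space $H^{s,r}=\la t\ra^{-r}H^s$.

\begin{thm}\label{ThmIKerr}
Let $s,r,N\in\R$ and $v\in H^{-N,r}$. Suppose that $\WF^{s+1}(v)$ is disjoint from $\Gamma^s\cap\{t<\infty\}$, that $\WF^{s+1,r}(v)$ is disjoint from $\bar\Gamma^s\setminus\Gamma$, and that $\WF^{s,r}(\Box_gv)$ is disjoint from $\Gamma$. Then $\WF^{s,r}(v)\cap\Gamma=\emptyset$.
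\end{thm}

We also prove the general forms \cite[Theorems~3.9 and~4.3]{Hin21}, which give norm estimates for non-symmetric operators on vector bundles and for their adjoints; see Theorems~\ref{ThmE} and~\ref{ThmK}.

Here is the idea, for $m=1$. Let $\Phi\in\Psi^1$ and $\Theta\in\Psi^0$ be symmetric quantizations of defining functions of $\Gamma^u$ and $\Gamma^s$. Dyatlov \cite{Dya16} observed that $\Phi v$ solves an equation with a damping term. We observe that $v$ does too, if $\Phi v$ is treated as a source:
\begin{equation}\label{EqIdea}
 (P-\Theta\Phi)v=Pv-\Theta(\Phi v).
\end{equation}
The imaginary part $\frac1{2i}[\Theta,\Phi]$ of $\Theta\Phi$ is positive at $\Gamma$, for the right sign of $\Theta$, because of the condition on the Poisson bracket. The real part of $\Theta\Phi$ slows down the expansion along $\Gamma^u$. If $\Theta$ is scaled to use up almost all of the expansion rate $w^s$, the damping is almost $\half w^s$, which is the required threshold. Since the symbol of $\Theta$ vanishes on $\Gamma$, the system for $(v,\Phi v)$ is triangular there. It is thus damped as a whole.

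Estimates at normally hyperbolic trapping for stationary problems go back to Wunsch--Zworski \cite{WZ11} and Nonnenmacher--Zworski \cite{NZ15}; see \cite{HV14} for early spacetime estimates. The closest work to ours is Dyatlov's semiclassical argument \cite{Dya16}, which proceeds by contradiction using defect measures, and its direct version in \cite{Hin21}. The latter uses three commutator estimates: one for $\Phi v$, one along the Hamilton flow of $\Phi$ into a strip of width $\delta$, and one along the flow of $P$ out of this strip. Their constants are tracked as $\delta\to0$ and played against each other. This scheme is adapted to other settings in \cite{Hin24,Ama25}. Jia \cite{Jia22} refines it in a new pseudodifferential calculus and obtains a smaller loss of derivatives, which we do not recover. The trapping estimate is used as a black box in \cite{Hin26a}, on which the proof of the stability of Kerr in \cite{Hin26b} relies.

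The subtraction in \eqref{EqIdea} appears to be new. It removes two of the three estimates, and no constant has to be tracked. The equation for $\Phi v$ is taken from \cite{Dya16,Hin21}. Treating a solution and its derivatives as one triangular system is familiar from the module regularity of Hassell--Melrose--Vasy \cite{HMV04}. The study of invariant manifolds through a priori estimates for the invariance equation goes back to Sacker \cite{Sac65}. We do not discuss the variants of Theorem~\ref{ThmIMfd} in \cite[\S2]{Hin21} for maps, finite regularity or other weights; the main theorem does not involve them.

The paper is organized as follows.
\begin{itemize}
\item \S\ref{SM} constructs the invariant manifolds.
\item \S\ref{SE} proves the microlocal estimate, and does not depend on \S\ref{SM}.
\item \S\ref{SK} applies both results to asymptotically Kerr metrics.
\end{itemize}

\section{Stable and unstable manifolds}\label{SM}

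\subsection{Function spaces and normal hyperbolicity}

For a compact manifold $K$, possibly with boundary, $\Cb([T,\infty)\times K)$ is the space of functions all of whose derivatives along $\pa_t$ and vector fields on $K$ are bounded. The space $C_b^1$ is defined using one derivative, and $\Cbb$ by allowing $t\pa_t$ as well. Thus $f\in t^{-\alpha}\Cbb$ if and only if $\pa_t^jf\in t^{-\alpha-j}\Cb$ for all $j$. We use the same notation for sections of bundles over $K$.

Let $\Gamma\subset\cX$ be a compact submanifold without boundary to which $\bar V$ is tangent. Only a compact neighborhood of $\Gamma$ will matter. Write $D_\tau$ for the differential of $e^{\tau\bar V}$, and $m(D)=\|D^{-1}\|^{-1}$. Our assumptions are:
\begin{enumerate}[label=(I.\arabic*)]
\item\label{ItSplit} $D_\tau$ preserves a continuous splitting $T_\Gamma\cX=T\Gamma\oplus\bar N^u\oplus\bar N^s$;
\item\label{ItNH} for each $k\in\N_0$ there are $C,\mu>0$ such that, at every point of $\Gamma$ and for all $\tau\ge0$,
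\[
 \|D_\tau|_{\bar N^s}\|\le Ce^{-\mu\tau}m(D_\tau|_{T\Gamma})^k,\qquad
 \|D_{-\tau}|_{\bar N^u}\|\le Ce^{-\mu\tau}m(D_{-\tau}|_{T\Gamma})^k.
\]
\end{enumerate}
If $\dim\Gamma=0$, the last factors are omitted. This is eventual relative $r$-normal hyperbolicity for all $r$. By \cite{Fen71} and \cite[Theorem~4.1]{HPS77}, the \emph{unperturbed} flow has smooth locally invariant manifolds $\bar\Gamma^{u/s}\supset\Gamma$, tangent along $\Gamma$ to $T\Gamma\oplus\bar N^{u/s}$. We take nothing else from this theory; for Kerr, these manifolds are explicit.

\subsection{An estimate for transport equations}

We work on $\bar\Gamma^u$, equipped with a Riemannian metric and its Levi-Civita connection. Let $d$ be the distance to $\Gamma$, and put $\omega=\int_0^{\tau_0}d^2\circ e^{-\tau\bar V}\,d\tau$. For large $\tau_0$, assumption~\ref{ItNH} gives
\[
 \bar V\omega=d^2-d^2\circ e^{-\tau_0\bar V}\ge\half d^2\quad\text{near }\Gamma.
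\]
Fix a small sublevel set $\cU$ of $\omega$. It is a compact neighborhood of $\Gamma$ in $\bar\Gamma^u$, the vector field $\bar V$ points strictly outward at $\pa\cU$, and $\bar V\omega>0$ on $\cU\setminus\Gamma$.

Identify a tubular neighborhood of $\bar\Gamma^u$ with a neighborhood of the zero section of its normal bundle $F$. Denote points by $(x,y)$, $y\in F_x$, and fix a metric and a connection on $F$. Then $\bar V$ has a horizontal part $\bar a(x,y)\in T_x\bar\Gamma^u$ and a vertical part $\bar b(x,y)\in F_x$, with $\bar a(x,0)=\bar V(x)$ and $\bar b(x,0)=0$. On $F_k=(T^*\cU)^{\otimes k}\otimes F$, define
\begin{equation}\label{EqAk}
 (A_ku)(Y_1,\dots,Y_k)=\pa_y\bar b(x,0)\,u(Y_1,\dots,Y_k)-\sum_{i=1}^ku(Y_1,\dots,\nabla_{Y_i}\bar V,\dots,Y_k).
\end{equation}
Below, $\|\cdot\|$ is the supremum norm over $\cU$.

\begin{lemma}\label{LemmaT}
For each $k\in\N_0$ there are $\eps_k,\mu_k>0$ with the following property. Let $I\subset[1,\infty)$ be an interval, and let $a$ be a smooth $t$-dependent vector field on $\cU$ which points outward at $\pa\cU$. Let $u\in C^1(I\times\cU;F_k)$ solve
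\[
 (\pm\pa_t+\nabla_a-A_k-Q)u=f,\qquad |a-\bar V|+|Q|\le\eps_k+C_0t^{-\alpha},
\]
where $Q$ is endomorphism-valued. Then for $\beta\ge0$ and $t_0,t\in I$ with $\pm(t-t_0)\ge0$,
\begin{equation}\label{EqT}
 \|u(t)\|\le C\Bigl(e^{-\mu_k|t-t_0|}\|u(t_0)\|+t^{-\beta}\sup_{t'\in I}\,(t')^\beta\|f(t')\|\Bigr).
\end{equation}
The constant $C$ depends on $k,\alpha,\beta,C_0$, but not on $I,t_0,a,Q$.
\end{lemma}

\begin{proof}
Let $U_\tau$ be the solution operator of $\nabla_{\bar V}u=A_ku$ along integral curves of $\bar V$. By \eqref{EqAk}, $U_\tau u=N_\tau\circ u\circ(D_\tau^{-1})^{\otimes k}$, where $N_\tau$ is the map induced by $D_\tau$ on $F$. Over $\Gamma$ we have $F\cong\bar N^s$ and $T\cU=T\Gamma\oplus\bar N^u$. Hence \ref{ItNH} gives
\[
 \|U_\tau\|\le C\|D_\tau|_{\bar N^s}\|\max\bigl(1,m(D_\tau|_{T\Gamma})^{-k}\bigr)\le Ce^{-\mu\tau}\quad\text{over }\Gamma.
\]
For large $\tau_1$, the fiber metric $|u|_*^2=\int_0^{\tau_1}|U_\tau u|^2\,d\tau$ over $\Gamma$ thus has negative definite derivative $|U_{\tau_1}u|^2-|u|^2$ along solutions. Extend it smoothly to $\cU$. The derivative stays negative definite near $\Gamma$. Since $\bar V\omega>0$ off $\Gamma$, multiplying the metric by $e^{-C\omega}$ with $C$ large makes the derivative negative definite on all of $\cU$, say $\le-4\mu_k|u|_*^2$.

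Along an integral curve of $\pm\pa_t+a$, the given solution therefore satisfies
\[
 \frac{d}{d\tau}|u|_*^2\le\bigl(-4\mu_k+C_1(\eps_k+C_0t^{-\alpha})\bigr)|u|_*^2+2|f|_*|u|_*,
\]
with $C_1$ depending only on the metric. Put $\eps_k=\mu_k/C_1$. The coefficient is then at most $-2\mu_k$ outside a bounded range of $t$ determined by $C_0$. Backward integral curves stay in $\cU$, so Gronwall's inequality gives
\[
 \|u(t)\|\le Ce^{-\mu_k|t-t_0|}\|u(t_0)\|+C\Bigl|\int_{t_0}^te^{-\mu_k|t-t'|}\|f(t')\|\,dt'\Bigr|.
\]
This implies \eqref{EqT}, because $t/t'\le1+|t-t'|$ for $t'\ge1$.
\end{proof}

\subsection{Stable/unstable manifold theorem}

\begin{thm}\label{ThmM}
Assume \ref{ItSplit}--\ref{ItNH}, let $V$ be as in \eqref{EqV}, and fix tubular neighborhoods of $\bar\Gamma^{u/s}$. There are neighborhoods $\cU^{u/s}$ of $\Gamma$ in $\bar\Gamma^{u/s}$, a time $T$, and sections $h^{u/s}\in t^{-\alpha}\Cb([T,\infty)\times\cU^{u/s})$ of the normal bundles, such that:
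\begin{enumerate}
\item $V$ is tangent to the graphs $\Gamma^{u/s}$ of $h^{u/s}$;
\item $h^s$ is the only section in $t^{-\alpha}C_b^1$ with this property;
\item if $\tilde V\in t^{-\alpha}\Cbb$, then $h^{u/s}\in t^{-\alpha}\Cbb$.
\end{enumerate}
\end{thm}

\begin{proof}
Reversing the flow exchanges $\bar\Gamma^u$ and $\bar\Gamma^s$. So it suffices to find a graph over $\cU$ for each of the vector fields $\pm\pa_t+\bar V+\tilde V$. The sign $+$ gives $h^u$; the sign $-$, applied to $-V$, gives $h^s$. Let $a,b$ be the horizontal and vertical parts of $\bar V+\tilde V$. The graph of $h$ is invariant exactly when
\begin{equation}\label{EqH}
 \pm\pa_th+\nabla_{a(t,x,h)}h=b(t,x,h).
\end{equation}

\step{1}{differentiating the equation.} Put $h_{jk}=\pa_t^j\nabla^kh$, and order these derivatives lexicographically in $(j,k)$. Write $a=a(t,x,h)$. As long as $|h|+|\nabla h|$ is small, applying $\pa_t^j\nabla^k$ to \eqref{EqH} gives
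\begin{equation}\label{EqHjk}
\begin{gathered}
 (\pm\pa_t+\nabla_a-A_k-Q_{jk})h_{jk}=f_{jk},\\
 |a-\bar V|+|Q_{jk}|\le C_{jk}(t^{-\alpha}+|h|+|\nabla h|),
\end{gathered}
\end{equation}
where $f_{jk}$ involves only derivatives of $h$ earlier than $h_{jk}$.

For $j=k=0$ this is Taylor's formula, with $f_{00}=b(t,x,0)$. Otherwise, apart from the transport term, $h_{jk}$ arises in three ways:
\begin{itemize}
\item from $b$, with coefficient $\pa_yb$;
\item from $\nabla_ah$ when exactly one spatial derivative falls on $a$, with coefficient $\nabla(a(t,x,h))$;
\item from $\nabla_ah$ when all derivatives fall on the argument $h$ of $a$, with coefficient $\nabla h\circ\pa_ya$.
\end{itemize}
Up to $O(t^{-\alpha}+|h|+|\nabla h|)$, these coefficients are $\pa_y\bar b(x,0)$, $\nabla\bar V$ and $0$, in agreement with \eqref{EqAk}. Commuting covariant derivatives produces only earlier terms.

Since $h=0$ solves \eqref{EqH} when $\tilde V=0$, the term $f_{0k}$ vanishes when $\tilde V$ and $h,\dots,\nabla^{k-1}h$ do. Consequently,
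\begin{equation}\label{EqF}
 h,\dots,\nabla^{k-1}h=O(t^{-\alpha})\quad\Longrightarrow\quad f_{0k}=O(t^{-\alpha}).
\end{equation}

\step{2}{the Cauchy problem.} We solve \eqref{EqH} with $h(t_0)=0$. For the sign $+$, we take $t_0=T$ and solve on $[T,\infty)$. For the sign $-$, we take any $t_0>T$ and solve on $[T,t_0]$.

Choose $\eps$ small and $T$ large so that, for $t\ge T$ and $|h|+|\nabla h|\le2\eps$, the vector field $a$ points outward and the bound in \eqref{EqHjk} is at most $\eps_k$ for $j=0$, $k=0,1$. Suppose that $|h|+|\nabla h|\le\eps$ at some time. Flow the graph of $h$ for a short time, independent of $h$, and project it to the base. The resulting map is $C^1$-close to the inclusion of $\cU$, hence an embedding. Its image contains $\cU$, since the boundary moves outward. So the smooth solution can be continued as long as $|h|+|\nabla h|\le\eps$.

Under this bound, Lemma~\ref{LemmaT} and \eqref{EqF}, used for $k=0$ and then $k=1$, give $|h|+|\nabla h|\le Ct^{-\alpha}$, with $C$ independent of $T$ and $t_0$. Increase $T$ so that $CT^{-\alpha}<\eps/2$. By continuity, the solution then exists on the whole interval.

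\step{3}{higher derivatives.} The bound in \eqref{EqHjk} is now $O(t^{-\alpha})$ for all $j,k$. Lemma~\ref{LemmaT}, \eqref{EqF} and induction give $|\nabla^kh|\le C_kt^{-\alpha}$ for every $k$, uniformly in $t_0$. Time derivatives are expressed through spatial ones by \eqref{EqH}, and so obey the same bounds. This constructs $h^u$. For the sign $-$, let $t_0\to\infty$ and use the Arzel\`a--Ascoli theorem to obtain $h^s$.

\step{4}{uniqueness and $t\pa_t$-regularity.} For the sign $-$, let $h'\in t^{-\alpha}C_b^1$ be a second solution. Then $u=h-h'$ satisfies
\[
 (-\pa_t+\nabla_{a(h)})u=b(h)-b(h')-\nabla_{a(h)-a(h')}h'=(A_0+O(t^{-\alpha}))u.
\]
Letting $t_0\to\infty$ in \eqref{EqT} gives $u=0$.

Finally, let $\tilde V\in t^{-\alpha}\Cbb$. We show by induction on $(j,k)$ that $h_{jk}=O(t^{-\alpha-j})$. This is known for $j=0$. For $j\ge1$, each term of $f_{jk}$ is a product of bounded factors, and the $j$ time derivatives are shared among factors which are derivatives of $\tilde V$ or earlier derivatives of $h$. A factor carrying $j'\ge1$ of them is $O(t^{-\alpha-j'})$. Hence $f_{jk}=O(t^{-\alpha-j})$. Now apply \eqref{EqT} with $\beta=\alpha+j$, taking $t_0=T$ for the sign $+$ and $t_0\to\infty$ for the sign $-$.
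\end{proof}

\section{Microlocal estimates at normally hyperbolic trapping}\label{SE}

In \S\ref{SsES} we state the result on closed manifolds and show the mechanism in a model. The proof is given in \S\ref{SsEC}, for both settings at once.

\subsection{Estimates on closed manifolds}\label{SsES}

Let $X$ be a closed manifold with a volume density, and let $E\to X$ be a Hermitian vector bundle. Let $P\in\Psi^m(X;E)$ have a real, scalar, homogeneous principal symbol $p$. Fix $\lambda>0$, homogeneous of degree $1$, and put
\begin{equation}\label{EqDefs}
 \sfp=\lambda^{-m}p,\qquad\sfH=\lambda^{1-m}H_p,\qquad\sfp_1=\lambda^{1-m}\sigma^{m-1}\Bigl(\frac{P-P^*}{2i}\Bigr).
\end{equation}
Our convention is $\sigma(i[A,B])=H_ab=\{a,b\}$. Functions on the cosphere bundle are identified with homogeneous functions of degree $0$. For a Hermitian symbol $q$ of order $0$ and a continuous function $f$, we say that \emph{$q<f$ at $\Gamma$} if $q\le f-c$ for some $c>0$ near $\Gamma$, at all large frequencies.

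Let $\Gamma\subset S^*X$ be compact. Suppose that near $\Gamma$ it is the common zero set of $\sfp$ and two real functions $\phi^u,\phi^s$, the three differentials being independent. Put $\Sigma=\{\sfp=0\}$ and $\Gamma^{u/s}=\Sigma\cap\{\phi^{u/s}=0\}$. We assume that
\begin{gather}
 \sfH\phi^u=-w^u\phi^u+r^u\sfp,\qquad\sfH\phi^s=w^s\phi^s+r^s\sfp\qquad\text{near }\Gamma,\label{EqInv}\\
 w^u,w^s>0,\qquad\lambda\{\phi^u,\phi^s\}\ne0,\qquad\lambda^{-1}\sfH\lambda=0\qquad\text{on }\Gamma,\label{EqHyp}\\
 \sfp_1<\min(w^u,\half w^s)\qquad\text{at }\Gamma.\label{EqThr}
\end{gather}

\begin{thm}\label{ThmES}
Let $v\in\mathcal D'(X;E)$. If $\WF^{s-m+2}(Pv)\cap\Gamma=\emptyset$, and $\WF^{s+1}(v)$ is disjoint from $\Gamma^s\setminus\Gamma$ near $\Gamma$, then $\WF^s(v)\cap\Gamma=\emptyset$. The estimate \eqref{EqE} below holds as well, without weights and with $\WF'(B_1)\cap\Gamma^u=\emptyset$.
\end{thm}

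Theorem~\ref{ThmIEst} follows by applying this to $P$ and $-P$. Indeed, \eqref{EqInv} expresses the invariance of $\Gamma^{u/s}$, and normal hyperbolicity makes the averages of $w^{u/s}$ over long orbit segments in $\Gamma$ positive. Multiplying $\phi^s$ by $\exp\int_0^{\tau_0}(1-\tau/\tau_0)\,w^s\circ e^{\tau\sfH}\,d\tau$ replaces $w^s$ by such an average, and $\phi^u$ is treated likewise.

\begin{example}
Take $P=D_t+\half(xD_x+D_xx)+ic$ with $c\in\R$, for which $w^u=w^s=1$ and $\sfp_1=c$. With $\Phi=D_x$ and $\Theta=\theta x$,
\[
 (P-i)\Phi=\Phi P,\qquad P-\Theta\Phi=D_t+\tfrac{1-\theta}2(xD_x+D_xx)+i\bigl(c-\tfrac\theta2\bigr).
\]
If $2c<\theta<1$, then $P-i$ and $P-\Theta\Phi$ both have negative imaginary part, and both flows move away from $x=0$. A cutoff in $x$ therefore contributes a term of the good sign to both energy estimates.
\end{example}

\subsection{Estimates in the spacetime setting}\label{SsEC}

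\subsubsection{The uniform calculus}

Let $M=\R_t\times X$, with $X$ closed. Pull back $E$, its metric and the density from $X$.\footnote{A fiber metric and a density which depend smoothly on $1/t$, as in \cite{Hin21}, are reduced to this case by conjugating with a bundle isomorphism.} From now on, $\Psi^m$ denotes the operators whose symbols satisfy the $S^m_{1,0}$ estimates uniformly in $t$, and whose kernels decay rapidly away from the diagonal. This algebra contains the cusp algebra of \cite{Hin21}. It acts on the spaces $H^{s,r}=\la t\ra^{-r}H^s(M)$.

Write $S^*M=\R_t\times Y$ and $\Scu=(-\infty,\infty]_t\times Y$. Elliptic sets and operator wave front sets $\WF'$ are taken in $\Scu$. For $v\in H^{-\infty,r}$, a point of $\Scu$ lies outside $\WF^{s,r}(v)$ if $Bv\in H^{s,r}$ for some $B\in\Psi^0$ which is elliptic there. We say that $v\in H^{s,r}$ \emph{on} a set if this set is disjoint from $\WF^{s,r}(v)$.

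Let $\cC$ be the algebra of all $f\in\Cb(\R_t\times Y)$ with a uniform limit $\bar f$ as $t\to\infty$. By interpolation, all derivatives of $f-\bar f$ then tend to $0$. Thus $\cC$ is closed under differentiation, and its elements are continuous on $\Scu$.

Besides the symbol calculus and microlocal elliptic regularity, we use two standard results; see \cite{Vas18} for the uniform calculus.
\begin{itemize}
\item \emph{The sharp G\aa rding inequality for systems} \cite{LN66}, \cite[\S18.1]{Hor85}. If $Q\in\Psi^{2s}$ has a Hermitian principal symbol which is $\le0$ at large frequencies, then $\Re\la Qu,u\ra\le C\|u\|_{H^{s-1/2}}^2$. The constant is uniform for bounded families.
\item \emph{Propagation of singularities} \cite[\S26.1]{Hor85}. For $P$ as below, the property $v\in H^{s,r}$ propagates along compact integral curves of $\sfH$ in $\Sigma$ on which $Pv\in H^{s-m+1,r}$. This includes curves at $t=\infty$.\footnote{For these, apply the usual local estimate to the translates of $P$ in $t$, which form a bounded family with convergent principal symbols, and sum the squares.} We need it only for part~(2) of Theorem~\ref{ThmE}.
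\end{itemize}

\subsubsection{Setup and proof of the estimate}

Let $P\in\Psi^m(M;E)$ have a real, scalar, homogeneous principal symbol $p$. Let $\lambda$ be independent of $t$, use the notation \eqref{EqDefs}, and suppose that $\sfp\in\cC$. Let $\Gamma\subset\{t=\infty\}$ be compact. We assume:
\begin{enumerate}[label=(P.\arabic*)]
\item\label{ItP1} there are real $\phi^u,\phi^s\in\cC$ such that $\Gamma=\{t=\infty,\ \sfp=\phi^u=\phi^s=0\}$ near $\Gamma$, and $d\bar\sfp,d\bar\phi^u,d\bar\phi^s$ are independent on $\Gamma$;
\item\label{ItP2} \eqref{EqInv} holds with $w^{u/s},r^{u/s}\in\cC$, and \eqref{EqHyp} holds;
\item\label{ItP3} either $\sfH t>0$ on $\Gamma$, or $\sfH t<0$ on $\Gamma$.
\end{enumerate}
Define $\Sigma$ and $\Gamma^{u/s}$ as before, now as subsets of $\Scu$, and let $\bar\Gamma^{u/s}=\Gamma^{u/s}\cap\{t=\infty\}$. The incoming and outgoing sets are
\[
 (\cI,\cO)=(\Gamma^s,\bar\Gamma^u)\ \text{ if }\sfH t>0,\qquad(\cI,\cO)=(\bar\Gamma^s,\Gamma^u)\ \text{ if }\sfH t<0.
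\]

\begin{rmk}\label{RmkDiv}
Given \ref{ItP1}, the identities \eqref{EqInv} hold as soon as $\sfH$ is tangent to $\Gamma^{u/s}$. To see this, complete $\bar\sfp,\bar\phi^u$ to local coordinates $(\bar\sfp,\bar\phi^u,z)$ on $Y$. For large $t$, the functions $(t,\sfp,\phi^u,z)$ are coordinates too, and the change of coordinates converges to the identity with all derivatives. Apply Taylor's formula in $(\sfp,\phi^u)$ to $\sfH\phi^u$, and patch with a partition of unity on $Y$; likewise for $\phi^s$. On $\Gamma$, the values of $w^{u/s}$ are determined by the limiting flow. In particular, the hypotheses of \cite[Theorem~3.9]{Hin21}, with either of the regularity assumptions made there, imply \ref{ItP1}--\ref{ItP3} with $\sfH t>0$.
\end{rmk}

\begin{thm}\label{ThmE}
Assume \ref{ItP1}--\ref{ItP3} and \eqref{EqThr}.
\begin{enumerate}
\item Let $v\in H^{-\infty,r}$. If $Pv\in H^{s-m+2,r}$ on $\Gamma$, and $v\in H^{s+1,r}$ on $\cI\setminus\Gamma$ near $\Gamma$, then $v\in H^{s,r}$ on $\Gamma$.
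\item There are $B_0,B_1,B_2\in\Psi^0$, with symbols smooth in $1/t$ and with wave front sets in any given neighborhood of $\Gamma$, such that $B_0,B_2$ are elliptic on $\Gamma$, $\WF'(B_1)\cap\cO=\emptyset$, and for all $s,r,N\in\R$ there is a constant $C$ with
\begin{equation}\label{EqE}
 \|B_0v\|_{H^{s,r}}\le C\bigl(\|B_1v\|_{H^{s+1,r}}+\|B_2Pv\|_{H^{s-m+2,r}}+\|v\|_{H^{-N,r}}\bigr).
\end{equation}
The left side is finite whenever the right side is.
\end{enumerate}
\end{thm}

The operator $-P^*$ has the same $\sfp_1$ and the reversed flow, so the labels $u$ and $s$ are exchanged for it. Suppose that $\sfH t>0$ and
\begin{equation}\label{EqNu}
 \sfp_1<\half\nu_{\min}\ \text{ at }\Gamma,\qquad\nu_{\min}:=\min_\Gamma\min(w^u,w^s).
\end{equation}
Then the theorem applies to both $P$ and $-P^*$. It gives \eqref{EqE} for $P$ with $\WF'(B_1)\cap\bar\Gamma^u=\emptyset$, and for $P^*$ with $\WF'(B_1)\cap\Gamma^s=\emptyset$. This is \cite[Theorem~3.9]{Hin21}.

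The following lemma is our only commutator estimate. We write $H^s=H^{s,0}$.

\begin{lemma}\label{LemmaD}
Let $L\in\Psi^1(M;E\oplus E)$ have principal symbol $\diag(\ell_1,\ell_2)$, with $\ell_j/\lambda\in\cC$ real and scalar. Suppose that $\lambda^{-1}H_{\ell_j}\lambda=0$ on $\Gamma$ and that
\[
 q:=\sigma^0\Bigl(\frac{L-L^*}{2i}\Bigr)<0\quad\text{at }\Gamma.
\]
Given $s\in\R$, every sufficiently small open neighborhood $U$ of $\Gamma$ has the following property. Let $0\le\chi\in\cC$ have compact support in $U$, and suppose that $H_{\ell_1}\chi,H_{\ell_2}\chi\le0$ outside a compact set $K\subset U$. If $u\in H^{-\infty}$ satisfies
\[
 u\in H^{s-1/2}\text{ on }U,\qquad Lu\in H^s\text{ on }U,\qquad u\in H^s\text{ on }K,
\]
then $u\in H^s$ on $\{\chi>0\}$.
\end{lemma}

\begin{proof}
Choose $\mu>0$ and $U$ so that $q\le-2\mu$ and $(|s|+1)|\lambda^{-1}H_{\ell_j}\lambda|\le\mu$ on $U$. After cutting $u$ off microlocally away from $K\cup\supp\chi$, we may assume that $u\in H^{s-1/2}$ globally. Choose a real $e\in\cC$ with $e^2\ge\chi H_{\ell_j}\chi$ for $j=1,2$, supported so close to $K$ that $B=\Op(\lambda^se)$ satisfies $Bu\in L^2$.

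For $0<\eps\le1$, let $a=\chi\lambda^s(1+\eps\lambda)^{-1}$, and let $A=\Op(a)$ act on each summand of $E\oplus E$. This family is bounded in $\Psi^s$. Each member lies in $\Psi^{s-1}$, which justifies the identity
\[
 \Im\la ALu,Au\ra=\la Qu,u\ra,\qquad Q=\frac i2[L,A^*A]+\frac{L-L^*}{2i}A^*A.
\]
The family $Q$ is bounded in $\Psi^{2s}$, with principal symbol $\diag(aH_{\ell_1}a,aH_{\ell_2}a)+qa^2$. Since
\[
 aH_{\ell_j}a=\frac{\lambda^{2s}\chi H_{\ell_j}\chi}{(1+\eps\lambda)^2}+\Bigl(s-\frac{\eps\lambda}{1+\eps\lambda}\Bigr)\frac{H_{\ell_j}\lambda}{\lambda}\,a^2\le\lambda^{2s}e^2+\mu a^2,
\]
this symbol is at most $\lambda^{2s}e^2-\mu a^2$. The sharp G\aa rding inequality for $Q+\mu A^*A-B^*B$ gives
\[
 \mu\|Au\|^2\le\|ALu\|\,\|Au\|+\|Bu\|^2+C\|u\|_{H^{s-1/2}}^2,
\]
with $C$ independent of $\eps$. As $\|ALu\|$ is bounded, so is $\|Au\|$. Letting $\eps\to0$ shows that $\Op(\chi\lambda^s)u\in L^2$.
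\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmE} and~\ref{ThmES}]
We prove Theorem~\ref{ThmE}. Theorem~\ref{ThmES} is obtained by deleting every condition and every cutoff involving $t$, with $(\cI,\cO)=(\Gamma^s,\Gamma^u)$. Steps 1--3 prove part~(1).

\step{1}{reduction to $r=0$ and $m=1$.} Conjugating $P$ by $\la t\ra^r$ changes $\sfp_1$ by $O(1/t)$ and leaves $p$ unchanged. Multiplying $P$ on the left by a symmetric quantization of $\lambda^{1-m}$ changes $\sfH$ by a multiple of $\sfp$. It changes $\sfp_1$ by $\frac{1-m}2\lambda^{-1}\sfH\lambda$, which vanishes on $\Gamma$. All hypotheses are preserved. So we may assume that $\sfH=H_p$ and that $Pv\in H^{s+1}$ on $\Gamma$.

\step{2}{a damped system.} By \eqref{EqThr}, we can fix $\theta\in(0,1)$ with $\sfp_1<\frac\theta2w^s$ at $\Gamma$. Let $\Phi\in\Psi^1$ and $\Theta\in\Psi^0$ be symmetric operators whose principal symbols near $\Gamma$ are
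\[
 \lambda\phi^u\quad\text{and}\quad\kappa\phi^s,\qquad\text{where }\ \kappa=\frac{\theta w^s}{\lambda\{\phi^u,\phi^s\}}.
\]
By \eqref{EqInv}, $H_p(\lambda\phi^u)=-w\lambda\phi^u+r^up$, where $w=w^u-\lambda^{-1}H_p\lambda$ equals $w^u$ on $\Gamma$. Hence, microlocally near $\Gamma$,
\[
 i[P,\Phi]=-W\Phi+R_1P+R_2,\qquad W=\Op(w),\quad R_1,R_2\in\Psi^0.
\]
Equivalently, $(P-iW)\Phi+iR_2=(\Phi-iR_1)P$. For a constant $\gamma>0$, put
\[
 u=\begin{pmatrix}v\\\gamma\Phi v\end{pmatrix},\qquad
 L=\begin{pmatrix}P-\Theta\Phi&\gamma^{-1}\Theta\\ i\gamma R_2&P-iW\end{pmatrix}.
\]
Then $Lu=(Pv,\gamma(\Phi-iR_1)Pv)$ microlocally near $\Gamma$, so $Lu\in H^s$ on $\Gamma$.

We check the hypotheses of Lemma~\ref{LemmaD}. The diagonal principal symbols are
\[
 \ell_1=p-\kappa\lambda\phi^u\phi^s,\qquad\ell_2=p.
\]
They agree to second order on $\Gamma$. So on $\Gamma$ we have $\lambda^{-1}H_{\ell_j}\lambda=0$ and $H_{\ell_j}t=\sfH t$. The imaginary part of $\Theta\Phi$ is $\frac i2[\Phi,\Theta]$. Its symbol $\half\{\lambda\phi^u,\kappa\phi^s\}$ equals $\frac\theta2w^s$ on $\Gamma$. The symbol of $\Theta$ vanishes on $\Gamma$. Therefore
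\[
 q=\begin{pmatrix}\sfp_1-\frac\theta2w^s&0\\0&\sfp_1-w^u\end{pmatrix}
 +\frac\gamma2\begin{pmatrix}0&\sigma^0(R_2)^*\\\sigma^0(R_2)&0\end{pmatrix},
\]
up to a matrix with entries in $\cC$ which vanish on $\Gamma$. The first matrix is negative definite at $\Gamma$. Fix $\gamma$ so small that $q<0$ at $\Gamma$.

Both flows move away from $\Gamma^s$. Indeed, $H_{\ell_1}\phi^s=H_p\phi^s-\phi^s\{\kappa\lambda\phi^u,\phi^s\}$, so
\begin{equation}\label{EqRepel}
 H_{\ell_j}\phi^s=w_j\phi^s+r^s\sfp,\qquad w_1=(1-\theta)w^s>0,\quad w_2=w^s>0\quad\text{on }\Gamma.
\end{equation}

\step{3}{the cutoff.} Let $s'\le s$, and suppose that $u\in H^{s'-1/2}$ on $\Gamma$. We show that $u\in H^{s'}$ on $\Gamma$. Since $u\in H^{-\infty}$, finitely many repetitions of this step give part~(1).

Take $U$ as in Lemma~\ref{LemmaD} for the order $s'$, and so small that on $U$:
\begin{itemize}
\item $u\in H^{s'-1/2}$, $Lu\in H^s$, $Pv\in H^{s+1}$, and $v\in H^{s+1}$ on $\cI\setminus\Gamma$;
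\item $w_1,w_2$ have a positive lower bound, and $H_{\ell_1}t,H_{\ell_2}t$ have the sign of $\sfH t|_\Gamma$.
\end{itemize}
Choose $\eps$ and $T$ so that the box $Z=\{|\phi^u|,|\phi^s|,|\sfp|\le\eps,\ t\ge T\}$ around $\Gamma$ is a compact subset of $U$. For $0\le\delta\le\eps$, define
\[
 K_\delta=Z\cap\{|\phi^s|,|\sfp|\le\delta\}\cap
 \begin{cases}\{|\phi^u|\ge\eps/2\ \text{ or }\ t\le T+1\}&\text{if }\sfH t>0,\\ \{|\phi^u|\ge\eps/2\}&\text{if }\sfH t<0.\end{cases}
\]
If $\sfH t>0$, then $K_0\subset\cI\setminus\Gamma$, so $v\in H^{s+1}$ on $K_0$. If $\sfH t<0$, then $K_0\cap\{t=\infty\}\subset\cI\setminus\Gamma$. As the wave front set is closed, we get the same conclusion after increasing $T$. By compactness, $v\in H^{s+1}$ on $K_\delta$ for some $\delta>0$. Using \eqref{EqRepel}, choose $0<\eta\le\delta$ so small that
\begin{equation}\label{EqSign}
 \phi^sH_{\ell_j}\phi^s>0\quad\text{on }Z\cap\{|\phi^s|\ge\delta/2,\ |\sfp|\le\eta\},\qquad j=1,2.
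\end{equation}
By elliptic regularity, $v\in H^{s+2}$ on $Z\cap\{|\sfp|\ge\eta/2\}$. Thus $u\in H^s$ on
\[
 K=K_\delta\cup\bigl(Z\cap\{|\sfp|\ge\eta/2\}\bigr).
\]

Let $0\le\psi\in C_c^\infty((-1,1))$ equal $1$ on $[-\half,\half]$ and satisfy $x\psi'(x)\le0$. Let $\psi_+$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define $\chi$, supported in $Z$, by
\[
 \chi=\psi(\phi^u/\eps)\,\psi(\phi^s/\delta)\,\psi(\sfp/\eta)\,\psi_+(t-T).
\]
Consider the four terms of $H_{\ell_j}\chi$. The first and third are supported in $K$. The second is $\le0$ by \eqref{EqSign}. The fourth is supported in $K$ if $\sfH t>0$, and is $\le0$ if $\sfH t<0$. Since $\chi=1$ on $\Gamma$, Lemma~\ref{LemmaD} gives $u\in H^{s'}$ on $\Gamma$.

\step{4}{proof of part~(2).} We return to general $m$ and $r$. Fix a small box $Z=\{|\phi^u|,|\phi^s|,|\sfp|\le\eps,\ t\ge T\}$ on which $w^{u/s}>0$ and $\sfH t\ne0$. Let $K'$ be its face $\{|\phi^u|=\eps\}$, together with its face $\{t=T\}$ if $\sfH t>0$. Then $K'\cap\cO=\emptyset$. Choose $B_1$ elliptic on $K'$ with $\WF'(B_1)\cap\cO=\emptyset$. Choose $B_2$ elliptic on $Z$, and $B_0$ elliptic on $\Gamma$ with $\WF'(B_0)\subset Z$. These choices do not depend on $s,r,N$.

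Along a backward integral curve in $Z\cap\Sigma$, the function $|\phi^s|$ decays exponentially and $|\phi^u|$ grows exponentially unless it vanishes. The time $t$, if finite, changes at a rate bounded away from zero. So a backward curve starting in $\cO$ stays in $Z$ and tends to $\Gamma$, and every other one reaches $K'$ before leaving $Z$.

Suppose that the right side of \eqref{EqE} is finite. Elliptic regularity and propagation of singularities from $K'$ give $v\in H^{s+1,r}$ on $Z\setminus\cO$, which contains $Z\cap\cI\setminus\Gamma$. By part~(1), $v\in H^{s,r}$ in a neighborhood of $\Gamma$. This propagates to $Z\cap\cO$. Hence $B_0v\in H^{s,r}$.

The distributions for which the right side of \eqref{EqE} is finite form a Banach space. We have shown that $B_0$ maps this space into $H^{s,r}$, and it is continuous as a map into $H^{-N,r}$. The closed graph theorem gives \eqref{EqE}.
\end{proof}

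\section{Application to asymptotically Kerr spacetimes}\label{SK}

Let $g_0$ be the Kerr metric with mass $\mathfrak m$ and specific angular momentum $|\mathbf a|<\mathfrak m$, in Boyer--Lindquist coordinates on $\R_t\times(r_+,\infty)_r\times\mathbb S^2$. Let $G_0$ be its dual metric function, and $\xi_t$ the momentum dual to $t$. Everything below takes place over a compact spatial region, which we regard as part of a closed manifold $X$. Identify $Y$ with $\{t=\infty\}\subset\Scu$, and put
\[
 \cX=\{G_0=0\}\subset Y,\qquad\Gamma=\{H_{G_0}r=H_{G_0}^2r=0\}\subset\cX.
\]
As in \cite{Hin21}, we use the following facts about the exact Kerr metric. They are due to Wunsch--Zworski \cite{WZ11} for small $|\mathbf a|$, and to Dyatlov \cite[\S3.2]{Dya15} in general.

\begin{prop}\label{PropK}
The set $\Gamma$ is a compact submanifold of $\cX$ of codimension $2$. It is the disjoint union of compact sets $\Gamma^\pm$ on which $\pm\xi_t>0$ and $\pm H_{G_0}t>0$. Near $\Gamma$, write $H_{G_0}/H_{G_0}t=\pa_t+\bar V$ on $\R_t\times\cX$. Then $\bar V$ satisfies \ref{ItSplit}--\ref{ItNH}. The manifolds $\bar\Gamma^{u/s}$ are smooth hypersurfaces in $\cX$ which meet transversally in $\Gamma$. They have defining functions $\bar\phi^{u/s}$ whose Poisson bracket does not vanish on $\Gamma$.
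\end{prop}

Let $\Xi=\Xi(t,x)\in\cC$ be a conformal factor with a positive lower bound and limit $\bar\Xi$. By the averaging described after Theorem~\ref{ThmES}, the defining functions can be chosen so that on $\cX$, near $\Gamma$,
\[
 \bar\Xi\xi_t^{-1}H_{G_0}\bar\phi^u=-\bar w^u\bar\phi^u,\qquad\bar\Xi\xi_t^{-1}H_{G_0}\bar\phi^s=\bar w^s\bar\phi^s,\qquad\bar w^{u/s}>0.
\]
Fix any such choice, and let $\nu_{\min}=\min_\Gamma\min(\bar w^u,\bar w^s)$.

\begin{thm}\label{ThmK}
Let $g=g_0+\tilde g$ with $\tilde g\in t^{-\alpha}\Cb$, $\alpha>0$. Let $G$ be its dual metric function, and $\Sigma=\{G=0\}$.
\begin{enumerate}
\item For large $t$ and near $\Gamma$, there are smooth manifolds $\Gamma^{u/s}\subset\Sigma$ to which $H_G$ is tangent, and which are graphs of class $t^{-\alpha}\Cb$ over $\R_t\times\bar\Gamma^{u/s}$. If $\tilde g\in t^{-\alpha}\Cbb$, they are of class $t^{-\alpha}\Cbb$.
\item Let $P\in\Psi^2(M;E)$ have principal symbol $\Xi G$, and suppose that
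\[
 \xi_t^{-1}\sigma^1\Bigl(\frac{P-P^*}{2i}\Bigr)<\half\nu_{\min}\quad\text{at }\Gamma.
\]
Then both conclusions of Theorem~\ref{ThmE} hold for $P$ with $(\cI,\cO)=(\Gamma^s,\bar\Gamma^u)$, and for $P^*$ with $(\cI,\cO)=(\bar\Gamma^u,\Gamma^s)$. Here $\Gamma^s$ includes its limit $\bar\Gamma^s$ at $t=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Near $\Gamma$, identify $Y$ with a collar neighborhood of $\cX$ whose normal coordinate is $\xi_t^{-2}G_0$. We have $\xi_t^{-2}(G-G_0)\in t^{-\alpha}\Cb$. By the implicit function theorem, $\Sigma$ is for large $t$ a graph of class $t^{-\alpha}\Cb$ over $\R_t\times\cX$. The vector field $H_G/H_Gt$ is tangent to $\Sigma$, and its projection to $\R_t\times\cX$ has the form \eqref{EqV}. Differentiating the equation of the graph shows that both statements hold with $\Cbb$ if $\tilde g\in t^{-\alpha}\Cbb$. Apply Theorem~\ref{ThmM}, using tubular neighborhoods $\pi^{u/s}$ of $\bar\Gamma^{u/s}$ in $\cX$ with fiber coordinates $\bar\phi^{u/s}$. Lifting the resulting graphs to $\Sigma$ proves~(1).

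For~(2), put $\phi^{u/s}=\bar\phi^{u/s}-h^{u/s}(t,\pi^{u/s}(\cdot))$, extended independently of the collar coordinate. These functions lie in $\cC$ near $\Gamma$, have limits $\bar\phi^{u/s}$, and define $\Gamma^{u/s}$ inside $\Sigma$. Near $\Gamma^\pm$, consider $\pm P$ with $\lambda=|\xi_t|$, so that $\sfH=\Xi\xi_t^{-1}H_G$ on $\Sigma$. On $\Gamma^\pm$ we have $\sfH t>0$, and $\lambda^{-1}\sfH\lambda=0$ because the limiting symbol is independent of $t$. Proposition~\ref{PropK} and Remark~\ref{RmkDiv} now give \ref{ItP1}--\ref{ItP3}, with $w^{u/s}=\bar w^{u/s}$ on $\Gamma$. The hypothesis on $P-P^*$ is \eqref{EqNu}. So Theorem~\ref{ThmE} applies at each of $\Gamma^\pm$, to $\pm P$ and to $\mp P^*$. Adding the operators $B_j$ obtained in disjoint neighborhoods of $\Gamma^+$ and $\Gamma^-$ gives \eqref{EqE} at $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmIKerr}]
The operator $\Box_g$ is symmetric for the volume density of $g$, which differs from that of $g_0$ by a factor in $1+t^{-\alpha}\Cb$. Thus $\Box_g-\Box_g^*\in t^{-\alpha}\Psi^1$, and Theorem~\ref{ThmK}(2) applies with $\Xi=1$. The weight $r$ plays no role at finite times. So the two hypotheses on $v$ say exactly that $v\in H^{s+1,r}$ on $\cI\setminus\Gamma$. Theorem~\ref{ThmE}(1) with $m=2$ gives the conclusion.
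\end{proof}

\begin{thebibliography}{HMV04}

\bibitem[Ama25]{Ama25} S.~Amar. Fredholm theory of non-elliptic operators in the presence of normally hyperbolic trapping. Preprint, arXiv:2510.16642, 2025.

\bibitem[Dya15]{Dya15} S.~Dyatlov. Asymptotics of linear waves and resonances with applications to black holes. \emph{Comm. Math. Phys.}, 335:1445--1485, 2015.

\bibitem[Dya16]{Dya16} S.~Dyatlov. Spectral gaps for normally hyperbolic trapping. \emph{Ann. Inst. Fourier}, 66:55--82, 2016.

\bibitem[Fen71]{Fen71} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem[HMV04]{HMV04} A.~Hassell, R.~Melrose, and A.~Vasy. Spectral and scattering theory for symbolic potentials of order zero. \emph{Adv. Math.}, 181:1--87, 2004.

\bibitem[Hin21]{Hin21} P.~Hintz. Normally hyperbolic trapping on asymptotically stationary spacetimes. \emph{Probab. Math. Phys.}, 2:71--126, 2021. arXiv:1811.07843.

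\bibitem[Hin24]{Hin24} P.~Hintz. Gluing small black holes along timelike geodesics II: uniform analysis on glued spacetimes. Preprint, arXiv:2408.06712, 2024.

\bibitem[Hin26a]{Hin26a} P.~Hintz. (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications. Preprint, arXiv:2606.28008, 2026.

\bibitem[Hin26b]{Hin26b} P.~Hintz. Nonlinear stability of subextremal Kerr black holes. Preprint, arXiv:2606.28253, 2026.

\bibitem[HV14]{HV14} P.~Hintz and A.~Vasy. Non-trapping estimates near normally hyperbolic trapping. \emph{Math. Res. Lett.}, 21:1277--1304, 2014.

\bibitem[HPS77]{HPS77} M.~W. Hirsch, C.~C. Pugh, and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem[H\"or85]{Hor85} L.~H\"ormander. \emph{The analysis of linear partial differential operators III, IV}. Springer, 1985.

\bibitem[Jia22]{Jia22} Q.~Jia. Propagation of singularities with normally hyperbolic trapping. Preprint, arXiv:2206.04820, 2022.

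\bibitem[LN66]{LN66} P.~D. Lax and L.~Nirenberg. On stability for difference schemes; a sharp form of G\aa rding's inequality. \emph{Comm. Pure Appl. Math.}, 19:473--492, 1966.

\bibitem[NZ15]{NZ15} S.~Nonnenmacher and M.~Zworski. Decay of correlations for normally hyperbolic trapping. \emph{Invent. Math.}, 200:345--438, 2015.

\bibitem[Sac65]{Sac65} R.~J. Sacker. A new approach to the perturbation theory of invariant surfaces. \emph{Comm. Pure Appl. Math.}, 18:717--732, 1965.

\bibitem[Vas18]{Vas18} A.~Vasy. A minicourse on microlocal analysis for wave propagation. In \emph{Asymptotic analysis in general relativity}, London Math. Soc. Lecture Note Ser. 443. Cambridge University Press, 2018.

\bibitem[WZ11]{WZ11} J.~Wunsch and M.~Zworski. Resolvent estimates for normally hyperbolic trapped sets. \emph{Ann. Henri Poincar\'e}, 12:1349--1385, 2011.

\end{thebibliography}

\end{document}
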